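\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\htau}{\hat\tau}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Price of an Unknown Variance: Mixing Arbitrary Estimators in Gaussian Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much is lost in Gaussian regression when the noise level $\sigma$ is unknown. From any collection of estimators of the mean, with no linearity or continuity, we build on the same $n$ observations an estimator that does not use $\sigma$. If the best risk in the collection is $b<n\sigma^2$, the new risk is essentially $b/(1-b/(n\sigma^2))$, and this function of $b$ cannot be improved. Over an arbitrary parameter set, a variant attains the known-variance minimax risk with its exact constant as long as this risk is below $0.38\,n\sigma^2$, and it always attains twice this risk. The factor $2$ is optimal. The bounds are non-asymptotic. They hold up to a factor arbitrarily close to one on the risk and on the noise level, and up to a remainder of order $\sigma^2\log n$.
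\end{abstract}

\maketitle

\section{Introduction}

Suppose that a vector $\mu\in\R^n$, $n\geq2$, is observed in Gaussian noise,
\begin{equation}\label{model}
Y_i=\mu_i+\sigma\eps_i,\qquad i=1,\ldots,n,
\end{equation}
where $\eps$ is a standard Gaussian vector and $\sigma>0$ is unknown. For a measurable map $f:\R^n\to\R^n$ and a variance $u>0$, we write
\[
R(f,\mu,u)=\E\|f(\mu+\sqrt u\,\eps)-\mu\|^2
\]
for the Euclidean risk. The data $Y$ themselves have risk $n\sigma^2$.

Much of the theory of this model takes $\sigma$ as known. This is the case for the penalized criteria of Birg\'e and Massart \cite{BM01}, the exponential weights of Leung and Barron \cite{LB06}, their extensions to affine \cite{DS12,B18,P26} and Lipschitz \cite{BZ21} estimators, and the computation of exact minimax risks \cite{DJ98,J19}. The assumption has mostly been removed one procedure at a time. Giraud \cite{G08} mixes least-squares estimators with weights based on a residual estimate of $\sigma^2$. He needs all the models to lie in a proper subspace, and he leaves open the use of other variance estimators. Bellec \cite{B18} allows an estimated variance for affine estimators. The square-root and scaled Lasso \cite{BCW11,SZ12} deal with the $\ell^1$ penalty, and Golubev and Nussbaum \cite{GN92} reach Pinsker's constant over Sobolev classes. We refer to \cite{GHV12} for a review.

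The general results that we know of all lose a multiplicative constant. Baraud, Giraud and Huet \cite{BGH09,BGH14} select among linear models and then among arbitrary estimators. Their bound also charges the cost of approximating each estimator by a prescribed family of linear spaces. Neykov \cite{N23} attains the minimax rate over any bounded convex set without using $\sigma$. In the other direction, Verzelen \cite{V12} shows that some adaptive rates of sparse regression are out of reach when $\sigma$ is unknown.

Behind these works lies a single question: what is the knowledge of $\sigma$ worth? We answer it for all procedures and all parameter sets at once. Set
\begin{equation}\label{T}
T(b)=\frac{b}{1-b/(n\sigma^2)}\quad\text{for }0\le b<n\sigma^2,\qquad T(b)=+\infty\quad\text{otherwise.}
\end{equation}
Theorem~\ref{main} says that a risk $b$ achieved by any member of any collection of estimators can be turned into the risk $T(b)$, without knowing $\sigma$ or the good member. Since $1/T(b)=1/b-1/(n\sigma^2)$, the loss in inverse risk is the inverse risk of the raw data. It is negligible when $b$ is small compared to $n\sigma^2$. Theorem~\ref{minimax} says that over any set $\Theta\subset\R^n$ the minimax risk is preserved when it is below $0.38\,n\sigma^2$, and is at most doubled in general. This includes sets on which $\sigma$ cannot be estimated consistently. Both $T$ and the factor $2$ are optimal. In these statements the benchmark is taken at a slightly larger noise level, which changes nothing for the usual oracle inequalities or for star-shaped sets.

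The procedure adds a known Gaussian vector to the data and looks for the estimator whose residual is most correlated with it. Its ingredients have a history. Adding noise to obtain a validation sample is the cloning device of Nemirovski \cite{N00}, which requires $\sigma$. With an unknown variance the two samples are dependent and one can work with conditional laws instead, as in Dharamshi {\it et al.}~\cite{DNGBW24}. The correlation with injected noise is a Monte Carlo estimate of the divergence \cite{Gi89,Y98}, so our criterion is a randomized form of generalized cross-validation, whose link with Stein estimators is due to Li \cite{L85}. Our first estimator is a divergence-free denoiser in the sense of Ma and Ping \cite{MP17}. The function $T$ appears in their work, and in that of Tachella, Davies and Jacques \cite{TDJ25}, as the Bayes risk of the best such denoiser when the law of the signal is known or learned from training data. What we add is a guarantee for every fixed $\mu$, from one observation and for arbitrary estimators, together with its optimality and the minimax theorem.

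Section~2 describes the procedure and Section~3 states the risk bounds and their optimality. Section~4 applies them to linear regression and to classes of functions, and Section~5 gives numerical values. The proofs are in Section~6. The Appendix discusses the range allowed for $\sigma$.

Throughout, $(x)_+=\max(x,0)$. The letter $A$ denotes numerical constants, while $c$ and $C$ denote positive constants that depend only on the tuning parameter $\delta$ or on the tolerance $\eta$. They may change from line to line.

\section{The estimation procedure}

\subsection{The estimator}\label{procedure}
Let $\{f_m,\ m\in\M\}$ be a finite or countable collection of measurable maps from $\R^n$ to $\R^n$, and let $\{\pi_m,\ m\in\M\}$ be a positive probability distribution on $\M$. All we assume about the noise level is that $\sigma\in[\sigma_-,\sigma_+]$, where the ratio $\sigma_+/\sigma_-$ may be exponentially large in $n$. We fix a small $\delta>0$ and the set of scales
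\[
\T=\{2^j\delta\sigma_-^2,\ j\geq0\}\cap(0,\sigma_+^2].
\]
We draw standard Gaussian vectors $z,z_1,z_2,\ldots$ and variables $t_1,t_2,\ldots$ uniform on $[0,6/\delta]$, independently of each other and of $Y$. For $\tau\in\T$, $m\in\M$ and $i\geq1$ we define
\[
Y_\tau=Y+\sqrt\tau\,z,\qquad F_{\tau,m,i}=f_m\big(Y_\tau+\sqrt{t_i\tau}\,z_i\big),\qquad d_{\tau,m,i}=\frac{Y_\tau-F_{\tau,m,i}}{\|Y_\tau-F_{\tau,m,i}\|},
\]
with a fixed unit vector in place of $0/0$. Each residual direction receives the score
\begin{equation}\label{crit}
\crit_\tau(m,i)=\ps{z}{d_{\tau,m,i}}-\frac{8\,\Delta_{m,i}}{\delta^{5/2}\sqrt n},\qquad \Delta_{m,i}=\log\frac{2i^2}{\pi_m}.
\end{equation}
Note that $\sum_{m,i}e^{-\Delta_{m,i}}\le1$. Let $S_\tau=\max_{m,i}\crit_\tau(m,i)$. The maximum is attained, because only finitely many $\Delta_{m,i}$ lie below any given level.

Let $\htau$ be the \emph{smallest} $\tau\in\T$ such that $S_\tau\geq\sqrt{\delta n}$, and let $\hat d$ be a direction attaining $S_{\htau}$, ties being broken in a fixed order. We set
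\begin{equation}\label{ell}
\ell=\frac{n\sqrt{\htau}}{\ps{z}{\hat d}},\qquad G=\frac{\ell^2}{n}\leq\frac{\htau}{\delta},
\end{equation}
and we consider the estimators
\begin{equation}\label{family}
\hmu(h)=Y_{\htau}-\frac hG\,\ell\,\hat d,\qquad 0\leq h\leq G.
\end{equation}
Our basic estimator is $\tilde\mu=\hmu(G)$. When no scale passes the test, all these estimators are taken equal to $Y$. They are randomized. Averaging them over the auxiliary variables gives functions of $Y$ alone, which mix the $f_m$ and have a smaller risk by Jensen's inequality.

\subsection{A shrinkage interpretation}
The following heuristic is made precise in Section~6. The estimator $\hmu(h)$ shrinks $Y_{\htau}$ toward the selected candidate, and $h$ plays the role of a presumed variance. Given $Y_\tau$, the vector $z$ is a noisy copy of a multiple of the total noise $\xi=Y_\tau-\mu$. Hence \eqref{crit} selects the residual making the smallest angle $\varphi$ with $\xi$. A candidate with loss $b$ gives $\sin^2\varphi\lesssim b/(n\sigma^2)$.

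If $\sigma$ were known, we would subtract from $Y_\tau$ the projection of $\xi$ on $\hat d$, and the loss would be about $n\sigma^2\sin^2\varphi$. Instead, we choose $\ell$ so that $\ps{z}{\ell\hat d}$ equals $\E\ps{z}{\xi}=n\sqrt\tau$. The error is then nearly orthogonal to $\xi$ rather than to $\hat d$, and the loss is about $n\sigma^2\tan^2\varphi$. This gives the function $T$.

The second perturbation, by $\sqrt{t_i\tau}\,z_i$, lets each $f_m$ be tried many times. Some of the trials take place at the noise level for which it was designed.

\section{The performance}

\subsection{A general risk bound}
\begin{theorem}\label{main}
For every $\eta\in(0,1/2]$ there exist $\delta,c,C>0$, depending only on $\eta$, such that the following holds whenever $\sigma_+\leq e^{cn}\sigma_-$. Let $\mu\in\R^n$ and $\sigma\in[\sigma_-,\sigma_+]$, set
\begin{equation}\label{b}
b=\inf_{m\in\M}\ \inf_{(1+\eta)\sigma^2\leq u\leq2\sigma^2}\Big\{(1+\eta)\,R(f_m,\mu,u)+C\sigma^2\log\frac n{\pi_m}\Big\},
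\end{equation}
and assume that $b<n\sigma^2$. Then
\begin{equation}\label{oracle}
\E\|\tilde\mu-\mu\|^2\leq T(b).
\end{equation}
Moreover, for any estimator $\hat\sigma^2\geq0$ of the variance, $\check\mu=\hmu\big(\min(G,\hat\sigma^2+\htau)\big)$ satisfies
\begin{equation}\label{plugin}
\E\|\check\mu-\mu\|^2\leq b+\frac{2n}{\sigma^2}\,\E\big[(\hat\sigma^2-\sigma^2)^2\big].
\end{equation}
\end{theorem}
The proof is given in Section~\ref{proofmain}. We make a few comments.

Nothing is assumed on the maps $f_m$. They may be discontinuous, and each may work at one noise level only. No variance estimator enters \eqref{oracle}, and no part of $\R^n$ is required to be free of signal.

In \eqref{plugin}, $\hat\sigma^2$ may depend on $Y$ in any way, and its error enters only to second order. Take for instance the difference-based estimator $\hat\sigma^2=\sum_i(Y_{i+1}-Y_i)^2/(2n-2)$ of Rice \cite{R84}. The last term of \eqref{plugin} is then at most $A(\sigma^2+J^2/(n\sigma^2))$, with $J=\sum_i(\mu_{i+1}-\mu_i)^2$. So the variance estimators set aside in \cite{G08} can be used with any collection.

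\medskip
{\bf Remark 1.} If $\sigma_+/\sigma_-\leq n^K$, the index $i$ can be restricted to $i\leq n^{C}$, with constants that also depend on $K$; see the end of Section~\ref{proofmain}. Each $f_m$ is then evaluated a polynomial number of times.

\medskip
{\bf Remark 2.} The condition $\sigma_+\leq e^{cn}\sigma_-$ is necessary up to the value of $c$, as shown in the Appendix. We have not optimized the dependence of $C$ on $\eta$, and we do not claim that the term $\log n$ is needed.

\subsection{Minimax estimation over an arbitrary set}\label{secminimax}
For a nonempty $\Theta\subset\R^n$, the minimax risk with known variance $u$ and its normalized version are
\[
R^*(\Theta,u)=\inf_f\sup_{\mu\in\Theta}R(f,\mu,u),\qquad \rho(u)=\frac{R^*(\Theta,u)}{nu}\in[0,1].
\]
We introduce the nondecreasing function
\begin{equation}\label{psi}
\psi(\rho)=\max\Big\{\rho,\ \min\Big(1,\frac{\rho^2}{(1-\rho)^2}\Big)\Big\}.
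\end{equation}
It satisfies $\psi(\rho)=\rho$ for $\rho\leq(3-\sqrt5)/2\approx0.382$, and $\psi(\rho)\leq2\rho$ for all $\rho$.

\begin{theorem}\label{minimax}
For every $\eta\in(0,1/24]$ there exist $c,C>0$, depending only on $\eta$, with the following property. For every $\Theta\subset\R^n$ and every range $\sigma_+\leq e^{cn}\sigma_-$, there is an estimator $\hmu_\Theta$ such that, for all $\sigma\in[\sigma_-,\sigma_+]$,
\begin{equation}\label{fminimax}
\sup_{\mu\in\Theta}\E\|\hmu_\Theta-\mu\|^2\leq(1+A\eta)\,n\sigma^2\,\psi\big(\rho((1+2\eta)\sigma^2)\big)+C\sigma^2\log n,
\end{equation}
where $A$ is a numerical constant.
\end{theorem}

The estimator is of the form \eqref{family}. The $f_m$ are nearly minimax estimators on a grid of variances, and $h$ is the smallest variance compatible with the observed value of $G$. The details are in Section~\ref{proofminimax}.

For star-shaped sets the larger noise level disappears. These include convex sets, cones, unions of linear spaces and balls of quasi-norms.

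\begin{corollary}\label{star}
If $\Theta$ is star-shaped, then
\[
\sup_{\mu\in\Theta}\E\|\hmu_\Theta-\mu\|^2\leq(1+A\eta)\,\kappa\,R^*(\Theta,\sigma^2)+C\sigma^2\log n,
\]
with $\kappa=1$ when $R^*(\Theta,\sigma^2)\leq0.38\,n\sigma^2$, and $\kappa=2$ in all cases.
\end{corollary}

\subsection{On the optimality of the bounds}
Both lower bounds come from the Euclidean balls $\Theta_P=\{\mu:\|\mu\|^2\leq nP\}$.

\begin{proposition}\label{lower}
Let $P,\sigma>0$ and $P'=(1-n^{-1/4})P$. Every estimator $f$ satisfies
\[
\sup_{\mu\in\Theta_P}R(f,\mu,\sigma^2)^{1/2}+R(f,0,\sigma^2+P')^{1/2}\geq\big(nP(1-4n^{-1/4})_+\big)^{1/2}.
\]
\end{proposition}

\emph{The function $T$ is optimal.} Fix $P$ and $\sigma$, and take the collection made of $y\mapsto0$ and $y\mapsto Py/(P+\sigma^2)$. The first estimator has zero risk at the origin. The second has risk at most $b=nP\sigma^2/(P+\sigma^2)$ on $\Theta_P$, and $T(b)=nP$. By Proposition~\ref{lower}, an estimator with risk $o(n)$ at the origin has maximal risk at least $(1-o(1))T(b)$ on $\Theta_P$. The ratio $b/(n\sigma^2)$ can be any number in $(0,1)$, so $T$ cannot be lowered at any point.

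\emph{The factor $2$ is optimal.} Linear shrinkage gives $R^*(\Theta_1,u)\leq nu/(1+u)$. Suppose that an estimator has maximal risk at most $KR^*(\Theta_1,u)+Cu\log n$ for both $u=n^{-1/4}$ and $u=1$, with $K$ fixed. Proposition~\ref{lower} with $P=1$ and $\sigma^2=n^{-1/4}$ gives $o(\sqrt n)+\sqrt{Kn/2}\geq\sqrt n$. Hence $K\geq2$. The same argument shows that the threshold $0.38$ cannot be raised to $1/2$. We do not claim that $0.38$ is its best value.

\section{Choice of the collection in different settings}

\subsection{Linear regression}
Any procedure designed for a known variance can serve as the collection.

\begin{corollary}\label{transfer}
Let $\{g_u,\ u>0\}$ be estimators such that $R(g_u,\mu,u)\leq B(\mu,u)$, where $u\mapsto B(\mu,u)/u$ is nonincreasing. For $\eta\in(0,1/2]$ and $\sigma_+\leq e^{cn}\sigma_-$, there is an estimator $\tilde\mu$ such that, for all $\mu\in\R^n$ and $\sigma\in[\sigma_-,\sigma_+]$,
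\[
\E\|\tilde\mu-\mu\|^2\leq T\big((1+\eta)B(\mu,\sigma^2)+C\sigma^2\log n\big).
\]
\end{corollary}

The monotonicity holds for the usual oracle inequalities. For a finite family of linear spaces $\mathcal S_k$ with prior weights $q_k$, the mixture of Leung and Barron \cite{LB06} achieves
\[
B(\mu,u)=\min_k\big\{\|\mu-\Pi_{\mathcal S_k}\mu\|^2+u\dim(\mathcal S_k)+4u\log(1/q_k)\big\},
\]
where $\Pi_{\mathcal S_k}$ is the orthogonal projector onto $\mathcal S_k$. Corollary~\ref{transfer} keeps these constants, up to the factor $1+\eta$, when $B$ is small compared to $n\sigma^2$. In contrast with \cite{G08}, the spaces may span $\R^n$, and the bound involves $\sigma^2$ rather than a variance inflated by a bias term. The corollary applies in the same way to the fast and slow rates of the Lasso. By Remark~1 it preserves polynomial running time when $\sigma_+/\sigma_-$ is polynomial in $n$.

For any design $X$, the set of vectors $X\beta$ with at most $k$ nonzero coefficients is a cone. So Corollary~\ref{star} gives its minimax risk with the exact constant up to the level $0.38\,n\sigma^2$, even when no formula for this risk is known.

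\subsection{BV functions and Besov spaces}
One can adapt to the class and to the variance at the same time.

\begin{corollary}\label{classes}
Let $\Theta_1,\Theta_2,\ldots$ be subsets of $\R^n$, star-shaped about the origin. For $\eta\in(0,1/2]$ and $\sigma_+\leq e^{cn}\sigma_-$, there is an estimator $\tilde\mu$ such that, for all $j\geq1$, $V>0$ and $\sigma\in[\sigma_-,\sigma_+]$,
\[
\sup_{\mu\in V\Theta_j}\E\|\tilde\mu-\mu\|^2\leq T\Big((1+\eta)R^*(V\Theta_j,\sigma^2)+C\sigma^2\log\big(nj(2+|\log V|)\big)\Big).
\]
\end{corollary}

Let $\Theta_j$ be the set of vectors $(g(x_1),\ldots,g(x_n))$, where $g$ ranges over the $j$-th ball in a countable list of Besov or bounded variation balls. The design points are arbitrary. Take $[\sigma_-,\sigma_+]=[1/n,n]$ and let $\eta$ tend to zero slowly with $n$. For fixed $j$, $V$ and $\sigma$, the ratio of the maximal risk to the known-variance minimax risk then tends to one, provided the latter is $o(n)$ and at least a positive power of $n$. For bounded variation the minimax risk is of order $n^{1/3}$ \cite{DJ98}. We thus obtain the exact constant, where Corollary~1 of \cite{G08} loses a constant and a factor $(\log n)^{2/3}$.

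\section{A numerical illustration}
The table gives the limiting price of an unknown variance, as a ratio of risks, when the benchmark equals $\rho\,n\sigma^2$.
\[
\begin{array}{l|ccccccc}
\rho&0.01&0.10&0.38&0.45&0.50&0.75&0.90\\\hline
\text{Theorem~\ref{main}: }1/(1-\rho)&1.01&1.11&1.61&1.82&2&4&10\\
\text{Theorem~\ref{minimax}: }\psi(\rho)/\rho&1&1&1&1.49&2&1.33&1.11
\end{array}
\]
The first line competes with the best estimator at every $\mu$. The second competes with the worst case over $\Theta$. Its first three entries do not come from estimating $\sigma$. On a Euclidean ball with $\rho$ of order one this is impossible, since a Gaussian signal cannot be told apart from additional noise.

\section{Proofs}
We write $\gamma=\delta^2$ and take $\delta$ smaller than a suitable numerical constant. For $\tau\in\T$ we set
\[
s_\tau^2=\sigma^2+\tau,\qquad \xi_\tau=Y_\tau-\mu\sim\mathcal N(0,s_\tau^2I).
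\]
A scale $\tau$ is called \emph{admissible} if $\tau\geq\delta\sigma^2/2$. In that case $\tau/s_\tau^2\geq\delta/3$.

We use two classical facts on a standard Gaussian vector $N$ in $\R^n$; see \cite{L01}. First, $|\|N\|-\sqrt n|\leq1+\sqrt{2x}$ with probability at least $1-2e^{-x}$. Second, if $\PP(N\in E)\geq e^{-a^2/2}$ with $a\ge0$, then $N$ is within distance $a+\sqrt{2x}$ of $E$ with probability at least $1-e^{-x}$.

\subsection{Two preliminary lemmas}
The first lemma turns a risk bound into an event of high probability. It is an elementary form of Borell's reverse hypercontractivity \cite{B82}.

\begin{lemma}\label{repeat}
Let $\tau$ be admissible, $u\in[(1+\gamma)s_\tau^2,2s_\tau^2]$, $m\in\M$, $n\geq4$ and $x\geq\log n$. With probability at least $1-2e^{-x}$, there exists $i\leq e^{Cx}$ such that
\[
\|F_{\tau,m,i}-\mu\|^2\leq(1+\gamma)R(f_m,\mu,u).
\]
\end{lemma}

{\bf Proof.} Write $s=s_\tau$ and $E=\{y:\|f_m(\mu+y)-\mu\|^2\leq(1+\gamma)R(f_m,\mu,u)\}$. Let $\nu_u$ be the law $\mathcal N(0,uI)$. Markov's inequality gives $\nu_u(E)\geq\alpha:=\gamma/(1+\gamma)$. If $u\leq u'\leq(1+n^{-1/2})u$, then
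\[
\int\Big(\frac{d\nu_u}{d\nu_{u'}}\Big)^2d\nu_{u'}=\big(1-(1-u/u')^2\big)^{-n/2}\leq(1-1/n)^{-n/2}\leq2,
\]
so $\nu_{u'}(E)\geq\alpha^2/2$ by the Cauchy--Schwarz inequality.

Let $I$ be the interval of those $t$ for which $u\leq s^2+t\tau\leq(1+n^{-1/2})u$. It is contained in $[0,2s^2/\tau]\subset[0,6/\delta]$ and has length at least $n^{-1/2}$. For $t\in I$ we have $t\tau\geq\gamma s^2$. Define
\[
p(y)=\PP\big(y+\sqrt{t_1\tau}\,z_1\in E\ \big|\ t_1\in I\big).
\]
Then $\E\,p(\xi_\tau)\geq\alpha^2/2$, so the set $E'=\{p\geq\alpha^2/4\}$ contains $\xi_\tau$ with probability at least $\alpha^2/4$. Hence, with probability at least $1-e^{-x}$, there is $y\in E'$ with $\|\xi_\tau-y\|^2\leq Cxs^2$.

The Cauchy--Schwarz inequality for a shifted Gaussian density gives
\[
p(y)^2\leq p(y')\exp\big(\|y-y'\|^2/(\gamma s^2)\big)\qquad\text{for all }y,y'.
\]
On the previous event we thus have $p(\xi_\tau)\geq e^{-Cx}$. Given $\xi_\tau$, the trials $i=1,2,\ldots$ are independent, and each succeeds with probability at least $p(\xi_\tau)\,\delta/(6\sqrt n)\geq e^{-C'x}$. The first $\lceil xe^{C'x}\rceil$ trials all fail with probability at most $e^{-x}$. \hfill$\square$

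\medskip
The second lemma is a minimax version of Stam's inequality \cite{S59}. For a set $\Theta$, let
\[
o(u)=\frac{\rho(u)}{1-\rho(u)},\qquad P(u)=u\,o(u)\in[0,+\infty].
\]

\begin{lemma}\label{stam}
The functions $P$ and $R^*(\Theta,\cdot)$ are nondecreasing.
\end{lemma}

{\bf Proof.} By the minimax theorem \cite[Chapter 4 and Appendix A]{J19}, $R^*(\Theta,u)$ is the supremum of the Bayes risks $\beta(u)$ over the priors with finite support in $\Theta$. Fix such a prior, and note that $\beta(u)<nu$. It suffices to show that $\bar P(u)=u\beta(u)/(nu-\beta(u))$ is nondecreasing, since $P=\sup\bar P$ and $\beta=nu\bar P/(u+\bar P)$.

Let $u<u'$. Let $W=\mu+\zeta$ be an observation with variance $u$, and let $W'=\mu+\zeta'$ be obtained from $W$ by adding independent noise of variance $u'-u$. The vector $g=\E[\zeta'\,|\,W']$ satisfies
\[
\E\|g\|^2=\E\ps{g}{\zeta'}=nu'-\beta(u').
\]
Put $\bar\mu=W'-nu'g/(nu'-\beta(u'))$. Then $\E\ps{\bar\mu-\mu}{\zeta'}=0$ and $\E\|\bar\mu-\mu\|^2=n\bar P(u')$. Since $\E[\zeta\,|\,\mu,\zeta']=(u/u')\zeta'$, we also have $\E\ps{\bar\mu-\mu}{\zeta}=0$. So $\lambda W+(1-\lambda)\bar\mu$, which is a randomized estimator based on $W$, has risk $\lambda^2nu+(1-\lambda)^2n\bar P(u')$. Minimizing over $\lambda$ gives $\beta(u)\leq nu\bar P(u')/(u+\bar P(u'))$, that is, $\bar P(u)\leq\bar P(u')$. \hfill$\square$

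\subsection{The selected direction}
Both theorems rest on the next proposition.

\begin{proposition}\label{key}
Assume that $\sigma_+\leq e^n\sigma_-$. Let $\T_0$ be a deterministic set of admissible scales. For each $\tau\in\T_0$, fix $m_\tau\in\M$ with $\log(1/\pi_{m_\tau})\leq\Lambda$ and $u_\tau\in[(1+\gamma)s_\tau^2,2s_\tau^2]$, and set
\[
r_\tau=\min\Big\{1,\ (1+8\gamma)\frac{R(f_{m_\tau},\mu,u_\tau)}{ns_\tau^2}\Big\}.
\]
Let $x\geq\log n$ and assume that $y:=(\Lambda+x)/n\leq c$. The following hold with probability at least $1-e^{-x}$.
\begin{enumerate}
\item[(i)] If $\htau$ exists, it is admissible.
\item[(ii)] For all $\tau\in\T_0$, we have $(S_\tau)_+^2\geq(n\tau/s_\tau^2)\,(1-r_\tau-C\sqrt y)$.
\item[(iii)] Suppose that $\htau\in\T_0$. Write $s,\xi,r$ for $s_{\htau},\xi_{\htau},r_{\htau}$, and $\varphi$ for the angle between $\hat d$ and $\xi$. Then
\[
\sin^2\varphi\leq r+Cy,\qquad \|\xi\|=s\sqrt n\,(1+\theta_1),\qquad \ell\cos\varphi=s\sqrt n\,(1+\theta_2),
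\]
where $\theta=|\theta_1|+|\theta_2|$ satisfies $\theta^2\leq A\delta r+Cy$.
\end{enumerate}
\end{proposition}

{\bf Proof.} The condition $y\leq c$ forces $n$ to be large, so that $|\T|\leq n^2$. We drop the index $\tau$ when no confusion can arise.

\emph{The good event.} The vector $w=(\sigma z-\sqrt\tau\,\eps)/s$ is standard Gaussian and independent of $\xi$, and
\[
z=\frac{\sqrt\tau}{s^2}\,\xi+\frac\sigma s\,w.
\]
The unit vectors $e=\xi/\|\xi\|$ and $d_{m,i}$ are functions of $\xi$ and of the $(t_i,z_i)$, so they are independent of $w$. Put $D_{m,i}=\|d_{m,i}-e\|^2$ and $x'=4x$. By a union bound and Lemma~\ref{repeat}, the following hold for all $\tau\in\T$ with probability at least $1-6|\T|e^{-x'}\geq1-e^{-x}$:
\begin{itemize}
\item $\|\xi\|=s\sqrt n\,(1+\theta_1)$ with $|\theta_1|\leq4\sqrt{x/n}$;
\item $|\ps we|\leq\sqrt{2x'}$, and $|\ps{w}{d_{m,i}-e}|\leq\sqrt{2D_{m,i}(\Delta_{m,i}+x')}$ for all $(m,i)$;
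\item if $\tau\in\T_0$, there is a pair $(m_\tau,i)$, which we mark with a star, such that $\Delta^*\leq Cny$ and $\|F^*-\mu\|^2\leq(1+\gamma)R(f_{m_\tau},\mu,u_\tau)$.
\end{itemize}
We work on this event, with $c$ so small that $|\theta_1|\leq\gamma/4$. Set
\[
a=\frac{\sqrt\tau\,\|\xi\|}{s^2}=(1+\theta_1)\frac{\sqrt{n\tau}}s\leq2\sqrt n,\qquad a_0=\frac{\sqrt{\delta n}}4 .
\]
The penalty in \eqref{crit} equals $2\Delta/(\gamma a_0)$, and $a\geq a_0$ when $\tau$ is admissible. For any pair $(m,i)$,
\[
\ps zd=\ps ze-\frac{aD}2+\frac\sigma s\ps{w}{d-e},\qquad |\ps{w}{d-e}|\leq\frac{\gamma a_0D}2+\frac{\Delta+x'}{\gamma a_0}.
\]
Therefore
\begin{equation}\label{sandwich}
-(a+\gamma a_0)\frac D2-\frac{3\Delta+x'}{\gamma a_0}\ \leq\ \crit-\ps ze\ \leq\ -(a-\gamma a_0)\frac D2-\frac{\Delta-x'}{\gamma a_0},
\end{equation}
and $|\ps ze-a|\leq\sqrt{2x'}$. We mark with a hat the pair attaining $S_\tau$.

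\emph{Proof of (i).} Suppose that $S_\tau\geq4a_0$. Since $\hat D\leq4$, the upper bound in \eqref{sandwich} gives, for small $c$,
\[
4a_0\leq a+a_0-\hat\Delta/(\gamma a_0).
\]
So $a\geq3a_0$, which yields $\tau/s^2\geq\delta/2$ and proves (i). We also obtain
\begin{equation}\label{crude}
\hat\Delta\leq\gamma a_0a\leq\gamma n.
\end{equation}

\emph{Proof of (ii).} Let $H(D)=1-(1-D/2)_+^2$. This function is concave, nondecreasing and $1$-Lipschitz, and $H(0)=0$. If two unit vectors are at squared distance $D$, the squared sine of their angle is at most $H(D)$, with equality when the angle is acute.

There is nothing to prove if $r=1$, so assume $r<1$. Then
\[
r':=\frac{\|F^*-\mu\|^2}{\|\xi\|^2}\leq\frac{1+2\gamma}{1+8\gamma}\,r<1 .
\]
The residual $Y_\tau-F^*$ lies in the ball with center $\xi$ and radius $\sqrt{r'}\|\xi\|$. Its angle with $\xi$ is thus acute, $H(D^*)\leq r'$ and $D^*\leq2r'$. The lower bound in \eqref{sandwich} and $a\geq a_0$ give
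\[
S_\tau\geq\frac{\sqrt{n\tau}}s\Big(1-(1+\gamma)\frac{D^*}2-C\sqrt y\Big).
\]
Squaring the positive parts and using $H((1+\gamma)D^*)\leq(1+\gamma)r'\leq r$ proves (ii).

\emph{Proof of (iii).} Take $\tau=\htau$. If $r<1$, we compare the selected pair with the starred one through \eqref{sandwich}:
\[
(a-\gamma a_0)\frac{\hat D}2+\frac{\hat\Delta}{\gamma a_0}\leq(a+\gamma a_0)\frac{D^*}2+\frac{3\Delta^*+2x'}{\gamma a_0}.
\]
Since $a_0\leq a\leq2\sqrt n$, it follows that $\hat D\leq(1+3\gamma)D^*+Cy$, and then that
\[
\sin^2\varphi\leq H(\hat D)\leq(1+3\gamma)r'+Cy\leq r+Cy,\qquad \hat\Delta\leq\gamma nr+Cny.
\]
If $r=1$, the bounds $\sin^2\varphi\le r$ and $\hat\Delta\le\gamma nr$ also hold, by \eqref{crude}.

Next, $\ps z{\hat d}=a\cos\varphi+(\sigma/s)\ps w{\hat d}$, where $\ps z{\hat d}\geq\sqrt{\delta n}$ and $\ps w{\hat d}^2\leq18(\hat\Delta+x')$. Hence $a\cos\varphi=(1+\theta_0)\ps z{\hat d}$ with
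\[
\theta_0^2\leq\frac{18(\hat\Delta+x')}{\delta n}\leq18\,\delta r+Cy.
\]
By \eqref{ell}, $\ell\cos\varphi=(1+\theta_0)\,n\sqrt\tau/a=s\sqrt n\,(1+\theta_0)/(1+\theta_1)$. This completes the proof. \hfill$\square$

\subsection{From angles to risks}
In the situation (iii), with $\delta$ and $c$ small, we have $\theta\leq1/10$ and $\cos\varphi>0$. Moreover,
\begin{equation}\label{G}
G=s^2(1+\theta_2)^2(1+\tan^2\varphi).
\end{equation}
We decompose the error $\hmu(h)-\mu=\xi-(nh/\ell)\hat d$ along $\hat d$ and its orthogonal complement. For $h=G$ we also decompose it along $\xi$. This gives
\begin{align}
\|\hmu(h)-\mu\|^2&=\|\xi\|^2\sin^2\varphi+\frac nG\Big(h-s^2(1+\theta_1)(1+\theta_2)\Big)^2,\label{lossh}\\
\|\tilde\mu-\mu\|^2&=ns^2\big[(\theta_1-\theta_2)^2+(1+\theta_2)^2\tan^2\varphi\big].\label{lossG}
\end{align}
By \eqref{ell}, we also have the crude bound
\begin{equation}\label{losscrude}
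\|\hmu(h)-\mu\|^2\leq(\|\xi\|+\ell)^2\leq Cns^2.
\end{equation}
We shall apply Proposition~\ref{key} at two levels, $x=2\log n$ and $x=c_1n$, and conclude with the next lemma.

\begin{lemma}\label{risk}
Let $\hmu$ be an estimator that always equals $Y$ or some $\hmu(h)$ with $0\le h\le G$. Assume that its loss is at most a random variable $W\geq0$ with probability at least $1-n^{-2}$, and at most $C\sigma^2(n+\|\eps\|^2)$ with probability at least $1-e^{-c_1n}$. If $\sigma_+\leq e^{c_1n/8}\sigma_-$, its risk is at most $\E W+C'\sigma^2$, where $C'$ depends only on $C$, $\delta$ and $c_1$.
\end{lemma}

{\bf Proof.} By \eqref{ell}, we always have $\|\hmu-\mu\|\leq\sigma_+(\|\eps\|+\|z\|+\sqrt{n/\delta})$. By the Cauchy--Schwarz inequality, the event where only the first bound fails contributes at most $C'\sigma^2$ to the risk. The event where the second bound fails contributes at most $C'n\sigma_+^2e^{-c_1n/2}\leq C'\sigma^2ne^{-c_1n/4}$. \hfill$\square$

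\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Write $C_1$ for the constant in \eqref{b}. Fix $m$ and $u\in[(1+\eta)\sigma^2,2\sigma^2]$ such that, with $R=R(f_m,\mu,u)$,
\[
b_0=(1+\eta)R+C_1\sigma^2\log(n/\pi_m)<n\sigma^2.
\]
It suffices to prove both bounds with $b_0$ in place of $b$. We have $R\leq(1-\eta/2)n\sigma^2$ and $\log(n/\pi_m)\leq n/C_1$. Take $\Lambda=\log(1/\pi_m)$. We first choose $\delta$ small in terms of $\eta$, with $\delta\leq\eta^2/64$. We then choose $c_1$ small and $C_1$ large, so that $y$ is as small as needed at both levels.

\emph{The scale.} Let $\tau_*$ be the smallest element of $\T$ exceeding $16\delta\sigma^2/\eta$. Then $\tau_*\leq32\delta\sigma^2/\eta\leq\eta\sigma^2/2$. Let $\T_0$ consist of the admissible scales $\tau\leq\tau_*$. For these scales $(1+\gamma)s_\tau^2\leq u\leq2s_\tau^2$, so Proposition~\ref{key} applies with $m_\tau=m$ and $u_\tau=u$. We have $r_\tau\leq1-\eta/3$ and $\tau_*/s_{\tau_*}^2\geq8\delta/\eta$. When $C\sqrt y\leq\eta/12$, statement (ii) gives $(S_{\tau_*})_+^2\geq2\delta n$.

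Hence $\htau$ exists, and $\htau\in\T_0$ by (i). In particular $\sigma^2\le s^2\leq2\sigma^2$. At the level $x=c_1n$, \eqref{losscrude} now gives the second hypothesis of Lemma~\ref{risk}.

\emph{The loss.} At the level $x=2\log n$ we have $ny\leq2\log(n/\pi_m)$. Put $L=\sigma^2\log(n/\pi_m)$. Statement (iii) gives
\[
b_1:=ns^2\sin^2\varphi\leq(1+8\gamma)R+CL,\qquad ns^2\theta^2\leq A\delta R+CL,\qquad \theta\leq\eta/20.
\]
Since $s\geq\sigma$, we have $ns^2\tan^2\varphi=b_1/(1-b_1/(ns^2))\leq T(b_1)$. The function $T$ is convex, with $T(0)=0$ and $T'\geq1$. So $\lambda T(v)+v'\leq T(\lambda v+v')$ for $\lambda\geq1$ and $v,v'\geq0$. By \eqref{lossG},
\[
\|\tilde\mu-\mu\|^2\leq(1+\eta/8)\,T(b_1)+A\delta R+CL\leq T\big((1+\eta)R+CL\big).
\]
Lemma~\ref{risk} adds $C'\sigma^2$, which is absorbed in the same way. This proves \eqref{oracle} when $C_1$ is large enough.

Now let $h=\min(G,\hat\sigma^2+\htau)$. By \eqref{G}, $G\geq(1-\theta)^2s^2$. Whichever term attains the minimum, $|h-s^2|\leq|\hat\sigma^2-\sigma^2|+2\theta s^2$. Then \eqref{lossh} gives
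\[
\|\check\mu-\mu\|^2\leq(1+\eta/8)\,b_1+\frac{2n}{\sigma^2}(\hat\sigma^2-\sigma^2)^2+Ans^2\theta^2,
\]
and \eqref{plugin} follows from Lemma~\ref{risk}. \hfill$\square$

\medskip
For Remark~1, use the single level $x=(4K+2)\log n$. Only indices $i\leq e^{Cx}$ are needed in Lemma~\ref{repeat}, and the exceptional event contributes at most $Cn\sigma_+^2e^{-x/2}\leq C\sigma^2$ to the risk.

\subsection{Proof of Theorem \ref{minimax}}\label{proofminimax}
We may assume that $\Theta$ has at least two points, so that $R^*(\Theta,u)>0$. We may also assume that $n$ is large in terms of $\eta$, since otherwise $Y$ satisfies \eqref{fminimax}. We take $\delta=\eta^2/A_0$, with $A_0$ a large numerical constant.

\emph{The estimator.} For each $u$ in the grid $\{(1+\gamma)^j\sigma_-^2,\ j\geq0\}\cap(0,4\sigma_+^2]$, choose $f_u$ with maximal risk at most $(1+\gamma)R^*(\Theta,u)$ at variance $u$. Run the procedure of Section~\ref{procedure} on this collection with the uniform prior, so that we can take $\Lambda=2\log n$. With $P$ as in Lemma~\ref{stam} and a constant $C_2$ fixed below, define
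\[
Q(t)=(1+\eta)P\big((1+3\gamma)t\big)+\nu t,\qquad \nu=C_2\sqrt{\frac{\log n}n},\qquad \hat h=\inf\{t>0:\ t+Q(t)\geq G\}.
\]
The function $Q$ is nondecreasing, and $0\le\hat h\leq G$. We set $\hmu_\Theta=\hmu(\hat h)$ if $\htau$ exists and $\htau\leq\eta\hat h$. Otherwise we set $\hmu_\Theta=Y$.

Fix $\mu\in\Theta$. We apply Proposition~\ref{key} to all the admissible scales. We let $u_\tau$ be the smallest grid point not less than $(1+\gamma)s_\tau^2$, and we use the estimator $f_{u_\tau}$. Write $\rho_\tau=\rho((1+3\gamma)s_\tau^2)$ and $o_\tau=\rho_\tau/(1-\rho_\tau)$. Since $u_\tau\leq(1+3\gamma)s_\tau^2$, Lemma~\ref{stam} gives
\begin{equation}\label{rtau}
r_\tau\leq(1+13\gamma)\rho_\tau.
\end{equation}

\emph{Step 1: $\hat h$ is a lower confidence bound for $s^2$.} Suppose that $\htau$ exists. By (ii) and $\ps z{\hat d}\geq S_{\htau}$, we have $G(1-r-C\sqrt y)\leq s^2$. We also have $G\leq s^2/\delta$. With \eqref{rtau} and $\gamma=\delta^2$, this gives
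\[
G(1-\rho_{\htau})\leq s^2\big(1+13\delta\rho_{\htau}+C\sqrt y\big).
\]
If $\rho_{\htau}\leq1-\delta/2$, we divide by $1-\rho_{\htau}$. Otherwise $s^2o_{\htau}\geq s^2/\delta\geq G$. In both cases,
\begin{equation}\label{constraint}
G\leq s^2+(1+\eta)P\big((1+3\gamma)s^2\big)+C\sqrt y\,s^2.
\end{equation}

At the level $x=c_1n$, with $c_1$ small, \eqref{constraint} gives $\hat h\leq2s^2$. If $\htau\leq\eta\hat h$, it follows that $s^2\leq2\sigma^2$, and the loss is at most $Cn\sigma^2$ by \eqref{losscrude}. Otherwise the loss is $\sigma^2\|\eps\|^2$. So the second hypothesis of Lemma~\ref{risk} holds.

From now on $x=2\log n$, so that $y=4(\log n)/n$. We choose $C_2$ such that $C\sqrt y\leq\nu$ in \eqref{constraint}. Then $G\leq s^2+Q(s^2)$. By the monotonicity of $Q$,
\begin{equation}\label{hbounds}
G-Q(s^2)\leq\hat h\leq s^2.
\end{equation}
Let $o_0=o((1+2\eta)\sigma^2)$, and let
\[
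\psi_0=\psi\big(\rho((1+2\eta)\sigma^2)\big)=\max\Big\{\frac{o_0}{1+o_0},\ \min(1,o_0^2)\Big\}.
\]
Whenever $s_\tau^2\leq(1+3\eta/2)\sigma^2$, Lemma~\ref{stam} gives
\begin{equation}\label{odds}
o_\tau\leq(1+2\eta)o_0,\qquad Q(s_\tau^2)/s_\tau^2\leq(1+4\eta)o_0+\nu.
\end{equation}
Finally, by (iii) and the choice of $\delta$, we may assume that $2\theta+\nu\leq\eta$.

\emph{Step 2: the case $\htau\leq\eta\hat h$.} By \eqref{hbounds}, $s^2\leq\sigma^2/(1-\eta)$, so \eqref{odds} applies at $\htau$. Put $X=\tan^2\varphi$ and $k=1-\hat h/s^2\in[0,1]$. By \eqref{G} and \eqref{lossh},
\begin{equation}\label{lossk}
\frac{\|\hmu_\Theta-\mu\|^2}{ns^2}\leq(1+A\eta)\,\frac{X+(k+2\theta)^2}{1+X}.
\end{equation}
If $o_0\geq1$, then $\psi_0=1$ and the right-hand side is at most $1+A\eta$.

Suppose that $o_0<1$. The map $v\mapsto v/(1-v)$ is $16$-Lipschitz on $[0,3/4]$. So (iii), \eqref{rtau} and \eqref{odds} give
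\[
X\leq o_1:=(1+4\eta)o_0+Cy\leq2,\qquad \theta^2\leq A\delta o_0+Cy.
\]
By \eqref{hbounds}, \eqref{G} and \eqref{odds},
\[
k\leq1+\frac{Q(s^2)}{s^2}-\frac G{s^2}\leq o_1-X+\nu+6\theta.
\]
Since $\delta\leq\eta^2$, we deduce that
\[
(k+2\theta)^2\leq(1+\eta)(o_1-X)^2+\frac2\eta(\nu+8\theta)^2\leq(1+\eta)(o_1-X)^2+A\eta o_0+Cy.
\]
The function $X\mapsto(X+(o_1-X)^2)/(1+X)$ is an affine function plus $(o_1^2+2o_1)/(1+X)$, so it is convex. On $[0,o_1]$ it is therefore at most
\[
\max\Big\{o_1^2,\ \frac{o_1}{1+o_1}\Big\}\leq(1+A\eta)\psi_0+Cy.
\]
We also have $o_0\leq2\psi_0$. So, whatever the value of $o_0$, \eqref{lossk} gives
\begin{equation}\label{target}
\|\hmu_\Theta-\mu\|^2\leq(1+A\eta)\,n\sigma^2\psi_0+C\sigma^2\log n.
\end{equation}

\emph{Step 3: the remaining case.} We show that it occurs only if $o_0>1-6\eta$. Assume that $o_0\leq1-6\eta$, and let $\tau_*$ be the smallest element of $\T$ exceeding $8\delta\sigma^2$. Then $\tau_*\leq\eta^2\sigma^2$ and $\tau_*/s_{\tau_*}^2\geq4\delta$. By \eqref{odds} and \eqref{rtau}, $r_{\tau_*}\leq0.6$. So (ii) gives $S_{\tau_*}\geq\sqrt{\delta n}$, and $\htau\leq\eta^2\sigma^2$. Now \eqref{hbounds}, \eqref{G} and \eqref{odds} give
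\[
\hat h\geq s^2\big(1-2\theta-(1+4\eta)(1-6\eta)-\nu\big)\geq\eta\sigma^2.
\]
Thus $\htau\leq\eta\hat h$, and we are in the case of Step~2.

In the remaining case we therefore have $\psi_0\geq1-12\eta$. The loss is $\sigma^2\|\eps\|^2$, which is at most the right-hand side of \eqref{target} plus $\sigma^2(\|\eps\|^2-(1+\eta)n)_+$. The last term has expectation at most $\sigma^2/(2\eta)$, because $(v-v')_+\leq v^2/(4v')$ for $v'>0$. Lemma~\ref{risk} completes the proof. \hfill$\square$

\subsection{Proof of Proposition \ref{lower}}
Draw $\mu\sim\mathcal N(0,P'I)$, so that $Y\sim\mathcal N(0,(\sigma^2+P')I)$. Let $E=\{\mu\in\Theta_P\}$. Chebyshev's inequality gives $\PP(E^c)\leq2n^{-1/2}$. By the Cauchy--Schwarz inequality, $\E[\|\mu\|^2\mathbf 1_{E^c}]\leq3Pn^{3/4}$. Hence $\E[\|\mu\|^2\mathbf 1_E]\geq nP(1-4n^{-1/4})$. The result follows from the triangle inequality
\[
\big(\E[\|\mu\|^2\mathbf 1_E]\big)^{1/2}\leq\big(\E[\|f(Y)-\mu\|^2\mathbf 1_E]\big)^{1/2}+\big(\E\|f(Y)\|^2\big)^{1/2}.\eqno\square
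\]

\subsection{Proofs of the corollaries}
We use the scaling identity $R^*(\lambda\Theta,\lambda^2u)=\lambda^2R^*(\Theta,u)$.

For Corollary~\ref{star}, translate $\Theta$ so that it is star-shaped about the origin. For $\lambda\geq1$ we have $\Theta\subset\lambda\Theta$, so $R^*(\Theta,\lambda^2u)\leq\lambda^2R^*(\Theta,u)$. Thus $\rho$ is nonincreasing, and Theorem~\ref{minimax} gives the result.

For the other two corollaries, apply Theorem~\ref{main} with tolerance $\eta'=\eta/8$. Put $\lambda=1+\eta'$, so that $\lambda^4\leq1+\eta$. The grid $\mathcal U=\{\lambda^j\sigma_-^2,\ j\geq0\}\cap(0,2\sigma_+^2]$ has at most $Cn$ points, and it contains some $u\in[\lambda\sigma^2,\lambda^2\sigma^2]$.

For Corollary~\ref{transfer}, take the collection $\{g_u,\ u\in\mathcal U\}$ with the uniform prior, and note that $B(\mu,u)\leq\lambda^2B(\mu,\sigma^2)$.

For Corollary~\ref{classes}, take for each $j\geq1$, $k\in\mathbb Z$ and $u\in\mathcal U$ an estimator that is minimax over $\lambda^k\Theta_j$ at variance $u$, up to the factor $\lambda$. Give it a prior weight proportional to $j^{-2}(1+k^2)^{-1}$. If $V\leq\lambda^k\leq\lambda V$, then $V\Theta_j\subset\lambda^k\Theta_j\subset\lambda V\Theta_j$. By Lemma~\ref{stam},
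\[
R^*(\lambda^k\Theta_j,u)\leq R^*(\lambda V\Theta_j,\lambda^2\sigma^2)=\lambda^2R^*(V\Theta_j,\sigma^2).\eqno\square
\]

\appendix
\section{The range of the noise level}
We show that Theorem~\ref{main} fails when $\sigma_+/\sigma_-=e^{K_0n}$, for a numerical constant $K_0$ and large $n$.

Let $K\geq4$ be a numerical constant such that $8\,\E[\eps_1^2\mathbf 1_{\{|\eps_1|\geq K/\sqrt8\}}]\leq1/4$. Put $K_0=K^2/8$ and $\sigma=e^{-K_0n}$. Let $f$ round each coordinate to the nearest multiple of $K\sigma$. Then $R(f,\mu,u)\leq n\sigma^2/4$ for all $\mu\in K\sigma\mathbb Z^n$ and $u\leq2\sigma^2$. If Theorem~\ref{main} held on $[\sigma,1]$ for the collection $\{0,f\}$, it would provide a non-randomized estimator $g$ such that $R(g,0,1)\leq n/100$ and $R(g,\mu,\sigma^2)\leq n\sigma^2$ on this lattice.

By the first bound, the set
\[
E=\{y:\ \|g(y)\|\leq\sqrt n/4,\ \ \sqrt n/2\leq\|y\|\leq2\sqrt n\}
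\]
has standard Gaussian measure at least $1/2$. So it contains at least half of the Gaussian measure of some cube of side $K\sigma$ centered at a lattice point $\mu$. The standard Gaussian density varies by a factor at most $2$ on this cube, so $E$ occupies at least a quarter of its volume. Under $\mathcal N(\mu,\sigma^2I)$, this part of the cube has probability at least
\[
\frac14\Big(\frac{K^2}{2\pi}\Big)^{n/2}e^{-K^2n/8}\geq\sigma,
\]
and $\|g(y)-\mu\|\geq\sqrt n/5$ on it. Hence $R(g,\mu,\sigma^2)\geq n\sigma/25>n\sigma^2$, a contradiction.

\end{document}
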